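\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\FE}{\mathcal F_E}
\newcommand{\PP}{\mathscr P}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Ss}{\mathcal S}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the expansions with coherently decaying forcing]
{A short proof of the asymptotic expansions for nonlinear differential
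equations with coherently decaying forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoang proved that if the forcing function of a dissipative system of ordinary
differential equations has an asymptotic expansion in complex powers of $e^t$,
$t$ and the iterated logarithms of $t$, then every decaying solution has an
expansion of the same kind. We reprove this theorem in full, for real and
complex systems and with the same recursions for the terms. The solution is
compared directly with a truncated formal solution. For power, logarithmic and
iterated logarithmic decay, a quadratic Lyapunov function then yields the
remainder estimate of any order in a single step. For exponential decay, one
further integration selects the resonant terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main results of Hoang \cite{H21} on the
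long-time behavior of solutions of
\begin{equation}\label{sys}
y'=-Ay+G(y)+f(t)
\end{equation}
in $\C^n$ or $\R^n$. The eigenvalues of the matrix $A$ have positive real
parts, and $G$ has a possibly divergent Taylor expansion at the origin that
begins at degree two.

The subject goes back to Foias and Saut \cite{FS87}. They showed that regular
solutions of the Navier--Stokes equations with potential forces have expansions
$\sum_k q_k(t)e^{-\mu_kt}$, where the $q_k$ are polynomials. Minea \cite{Minea}
obtained such expansions for analytic ordinary differential equations, and Shi
\cite{Shi} for dissipative wave equations. Decaying forces entered the theory in
\cite{HM,CH18}, and Cao and Hoang \cite{CH19} treated \eqref{sys} for a real
diagonalizable matrix $A$.

The theorem of \cite{H21} allows a general $A$ and oscillating coefficients. It
says that, for every solution tending to zero,
\[
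f(t)\sim\sum_{k=1}^\infty \widehat f_k(t)\psi(t)^{-\mu_k}
\quad\text{implies}\quad
y(t)\sim\sum_{k=1}^\infty \widehat y_k(t)\psi(t)^{-\mu_k},
\]
with a recursion for the terms, in each of the following settings.
\begin{itemize}
\item $\psi(t)=e^t$, and the coefficients are combinations of the functions
$t^je^{i\omega t}$.
\item $\psi(t)$ is $t$, $\ln t$ or an iterated logarithm. The coefficients are
combinations of products of complex powers of $e^t,t,\ln t,\dots$, where the
exponents of $\psi$ and of the faster functions are imaginary.
\end{itemize}

The proof in \cite{H21} finds the terms one at a time. It starts from a decay
rate for $y$ \cite[Theorem 6.2]{H21}. At each step it extracts the next term
from a linear equation for the remainder by means of an approximation theorem
\cite[Theorems 5.1 and 5.5]{H21}. In the second setting, that theorem rests on
the asymptotics of convolution integrals. Real systems then require
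complexification and a uniqueness theorem for expansions. Linear approximation
theorems are also the basis of \cite{CH19} and of the later papers
\cite{H22,H23}.

We construct the terms first and estimate afterwards. Let $u$ be the sum of the
first $N$ terms of a formal solution, and let $v=y-u$. We show that
\begin{equation}\label{idea}
|v'+Av|\le C(|u|+|v|)|v|+\bigo(\psi^{-\gamma})
\quad\text{for every }\gamma<\mu_{N+1}.
\end{equation}
This inequality shortens the argument in four ways.
\begin{enumerate}[label=(\alph*)]
\item It holds without any prior decay rate for $y$. The Taylor error
$\bigo(|y|^M)$ splits into the known quantity $\bigo(|u|^M)$ and a term
$\bigo(|v|^2)$, which is absorbed.
\item In the second setting $\psi'/\psi\to0$, so passing from $v$ to
$\psi^\gamma v$ changes $A$ only by $o(1)$, however large $\gamma$ is. The usual
stability argument therefore bounds $\psi^\gamma v$ at once. The induction on
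remainders and the integral asymptotics both disappear.
\item For $\psi=e^t$ the terms depend on $y$, and an induction remains. Its step
is \eqref{idea} followed by one integration.
\item Real and complex systems are treated together, and the uniqueness of
expansions is never needed.
\end{enumerate}

The statements, the function classes and the recursions are Hoang's, and the
tools are classical. Justifying a formal solution by estimating its remainder is
a standard method, see \cite{Wasow} and the references in \cite{Kal08}. Kalyakin
\cite{Kal15} uses Lyapunov functions for this purpose, to obtain a stable exact
solution with prescribed asymptotics. Cao and Hoang \cite[Theorem 3.2]{CH19} use
a differential inequality for the decay of $y$ itself. Our order of a function
is Lyapunov's characteristic number measured against $\psi$, and the quadratic
form in Lemma \ref{lyap} is also his \cite{Lyap}. Lemma \ref{linE} is a brief
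form of the linear lemma of Foias and Saut, compare
\cite[Lemmas 2.1 and 2.2]{CH19} and \cite[Theorem 5.1]{H21}. What we add is the
reduction of all cases of the theorem to \eqref{idea}. No result of the papers
above is used in our proofs.

Sections \ref{notation}--\ref{assumptions} contain the definitions and
hypotheses. Section \ref{linear} solves the linear equations for the individual
terms. Section \ref{estimates} proves \eqref{idea} and the stability estimate.
The main theorems are Theorem \ref{thmE} in Section \ref{expsec} and Theorem
\ref{thmL} in Section \ref{slowsec}. Together they give Theorems 7.7, 8.3, 9.3,
10.5 and 10.8 of \cite{H21}, in the numbering of the arXiv version. Section
\ref{realsec} deduces the sinusoidal forms, which are Theorems 10.10 and 10.12
there.

\section{Notation}\label{notation}

\begin{itemize}
\item $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The field $\K$ is $\R$ or
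$\C$, the Euclidean norm is $|\cdot|$, and $\sigma(A)$ is the set of complex
eigenvalues of $A$. Empty sums are $0$ and empty products are $1$.
\item Unless stated otherwise, functions of $t$ are considered, and estimates
are asserted, for large $t$. The letter $C$ stands for positive constants
independent of $t$.
\item $L_{-1}(t)=e^t$, $L_0(t)=t$, $L_{j+1}=\ln L_j$, and
$\hL_k=(L_{-1},L_0,\dots,L_k)$. Every power of $L_{j+1}$ is $o(L_j)$, and
\begin{equation}\label{logder}
\frac{L_{-1}'}{L_{-1}}=1,\qquad
\frac{L_j'}{L_j}=\frac1{L_0L_1\cdots L_j}\quad\text{for }j\ge0.
\end{equation}
\item An integer $m_*\ge-1$ is fixed, and $\psi=L_{m_*}$.
\end{itemize}

\begin{definition}
The order of a scalar or vector function $g(t)$ is
\[
\ord g=\sup\{\gamma\in\R: g=\bigo(\psi^{-\gamma})\text{ as }t\to\infty\}
\in[-\infty,\infty].
\]
\end{definition}

Functions of positive order tend to zero. If $\ord g\ge a$ and $\ord h\ge b$
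with $a,b\in\R$, then $\ord(g+h)\ge\min\{a,b\}$ and $\ord(|g||h|)\ge a+b$.

\section{Classes of functions and asymptotic expansions}

\begin{definition}\label{classes}
Let $\mu\in\R$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\FE(\mu,\K^n)$ consists of the $\K^n$-valued functions on $\R$ that are
finite sums of terms $t^je^{\lambda t}\xi$, with $j\in\Z_+$, $\Re\lambda=\mu$
and $\xi\in\C^n$.
\item For $k\ge m\ge0$, $\PP_m(k,\mu,\K^n)$ consists of the $\K^n$-valued
functions of $z=(z_{-1},\dots,z_k)\in(0,\infty)^{k+2}$ that are finite sums
\[
p(z)=\sum_\alpha z^\alpha\xi_\alpha,\qquad
z^\alpha=z_{-1}^{\alpha_{-1}}\cdots z_k^{\alpha_k},
\]
with $\xi_\alpha\in\C^n$ and $\alpha\in\C^{k+2}$, where $\Re\alpha_j=0$ for
$j<m$ and $\Re\alpha_m=\mu$.
\end{enumerate}
\end{definition}

We regard $\PP_m(k,\mu,\K^n)$ as a subset of $\PP_m(k+1,\mu,\K^n)$. For $\K=\R$
these classes are denoted in \cite{H21} by $\FE(\mu,\C^n,\R^n)$ and
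$\PP_m(k,\mu,\C^n,\R^n)$. The second is defined there by the symmetry
$\xi_{\bar\alpha}=\overline{\xi_\alpha}$. This is equivalent to $p$ being
real-valued, as one sees by writing $p=(p+\bar p)/2$.

We record three properties of the classes.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Each class is a linear space over $\K$. Taking real parts maps a
complex class into the corresponding real class.
\item\label{P2} A $\K$-multilinear map with values in $\K^n$ sends members of
the classes $\FE(a_i,\K^n)$ to a member of $\FE(\sum_i a_i,\K^n)$, and likewise
for the classes $\PP_m(k,a_i,\K^n)$. Indeed, in coordinates it is a combination
of products, and exponents add under multiplication.
\item\label{P3} If $m_*=-1$ and $g\in\FE(-\mu,\K^n)$, then $\ord g\ge\mu$. If
$m_*\ge0$ and $p\in\PP_{m_*}(k,-\mu,\K^n)$, then $\ord(p\circ\hL_k)\ge\mu$,
because $|\hL_k^{\,\alpha}|=\psi^{-\mu}\prod_{j>m_*}L_j^{\Re\alpha_j}$.
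\end{enumerate}

\begin{definition}\label{expdef}
Let $0<\mu_1<\mu_2<\cdots$ tend to infinity, and let $\ord g_k\ge\mu_k$ for all
$k\in\N$. We write $g\sim\sum_{k=1}^\infty g_k$ if
$\ord\big(g-\sum_{k=1}^Ng_k\big)>\mu_N$ for every $N\in\N$.
\end{definition}

For terms from the above classes, this is the notion of expansion in
\cite[Definitions 3.8 and 3.10]{H21}. Using the condition with $N+1$ in place of
$N$, we see that it is equivalent to
\begin{equation}\label{rem}
\ord\Big(g-\sum_{k=1}^Ng_k\Big)\ge\mu_{N+1}\quad\text{for every }N\in\Z_+.
\end{equation}

\section{The standing assumptions}\label{assumptions}

The next three assumptions are in force for the rest of the paper.

\begin{assumption}
$A$ is an $n\times n$ matrix over $\K$, and $\lambda_1:=\min\Re\sigma(A)>0$.
\end{assumption}

\begin{assumption}
$G$ maps $\K^n$ to $\K^n$, and there are $m$-linear maps
$\mathcal G_m:(\K^n)^m\to\K^n$, $m\ge2$, such that for every $M\ge2$,
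\begin{equation}\label{taylor}
G(x)=P_M(x)+\bigo(|x|^M)\text{ as }x\to0,\quad\text{where }
P_M(x)=\sum_{m=2}^M\mathcal G_m(x,\dots,x).
\end{equation}
\end{assumption}

\begin{assumption}
The $\K^n$-valued function $f$ has an expansion $f\sim\sum_{k=1}^\infty f_k$ as
in Definition \ref{expdef}, and $\Ss=\{\mu_k:k\in\N\}$ is closed under addition.
The function $y$ is a $\K^n$-valued $C^1$ solution of \eqref{sys} on some
interval $(T,\infty)$, and $y(t)\to0$ as $t\to\infty$.
\end{assumption}

These conditions follow from the hypotheses of \cite{H21}. That paper also
requires $G$ to be locally Lipschitz and $f$ to be continuous, which we do not
need.

For $\K^n$-valued functions $x_1,\dots,x_{k-1}$, put
\begin{equation}\label{Jdef}
\JJ_k(x_1,\dots,x_{k-1})=\sum_{m\ge2}\ \sum_{\mu_{j_1}+\dots+\mu_{j_m}=\mu_k}
\mathcal G_m(x_{j_1},\dots,x_{j_m}).
\end{equation}
Every term has $m\mu_1\le\mu_k$ and $j_1,\dots,j_m<k$. Thus the sum is finite
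and involves only the listed arguments. In particular $\JJ_1=0$.

\section{The linear system}\label{linear}

\subsection{Exponential decay}

\begin{lemma}\label{linE}
Let $m_*=-1$ and $\mu\in\R$.
\begin{enumerate}[label=\rm(\roman*)]
\item For each $g\in\FE(-\mu,\K^n)$, the equation $x'+Ax=g$ has a solution
$x\in\FE(-\mu,\K^n)$ on $\R$.
\item Let $\nu>\mu$ be a real number such that $(\mu,\nu)$ does not meet
$\Re\sigma(A)$. If a $\K^n$-valued $C^1$ function $v$ satisfies $\ord v\ge\mu$
and $\ord(v'+Av)\ge\nu$, then there is $h\in\FE(-\mu,\K^n)$ with $h'+Ah=0$ on
$\R$ and $\ord(v-h)\ge\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real case follows from the complex one by taking real parts. Over $\C$ we
may work in each generalized eigenspace separately. So let $A$ have a single
eigenvalue $\Lambda$, and put $\lambda=\Re\Lambda$. Then $e^{\pm tA}$ is
$e^{\pm\Lambda t}$ times a matrix polynomial.

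(i) The function $e^{tA}g$ lies in $\FE(\lambda-\mu,\C^n)$. It has an
antiderivative $w$ in the same class, since $t^je^{at}$ has an antiderivative
equal to $e^{at}$ times a polynomial. Take $x=e^{-tA}w$.

(ii) For $w=e^{tA}v$ we have $\ord w\ge\mu-\lambda$ and
$\ord w'\ge\nu-\lambda$. If $\lambda\ge\nu$, integrating $w'$ from a fixed time
gives $\ord w\ge\nu-\lambda$, and we put $\xi=0$. Otherwise $\lambda\le\mu$.
Then $w'$ is integrable, $w$ has a limit $\xi$, and $w-\xi=-\int_t^\infty w'$
has order at least $\nu-\lambda$. This limit is $0$ if $\lambda<\mu$, because
then $\ord w>0$. In all cases $h=e^{-tA}\xi$ lies in $\FE(-\mu,\C^n)$, and
$v-h=e^{-tA}(w-\xi)$ has order at least $\nu$.
\end{proof}

\subsection{Power, logarithmic or iterated logarithmic decay}

Here only algebra is needed. On $\PP_m(k,\mu,\K^n)$ consider the operators of
\cite{H21},
\[
\mathcal M_j=z_j\frac{\partial}{\partial z_j},\qquad
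\mathcal R=\sum_{j=0}^k\frac{1}{z_0\cdots z_j}\mathcal M_j,\qquad
\mathcal Z_A\sum_\alpha z^\alpha\xi_\alpha
=\sum_\alpha z^\alpha(A+\alpha_{-1}I)^{-1}\xi_\alpha .
\]
The matrices $A+\alpha_{-1}I$ are invertible because $\Re\alpha_{-1}=0$. Since
$\mathcal M_jz^\alpha=\alpha_jz^\alpha$, distinct monomials are linearly
independent, so $\mathcal Z_A$ is well defined. The operators $\mathcal R$ and
$\mathcal Z_A$ are compatible with increasing $k$. When $A$ is real, both
commute with complex conjugation. Hence
\begin{equation}\label{maps}
\mathcal Z_A:\PP_m(k,\mu,\K^n)\to\PP_m(k,\mu,\K^n),\qquad
\mathcal R:\PP_0(k,\mu,\K^n)\to\PP_0(k,\mu-1,\K^n).
\end{equation}
By the chain rule and \eqref{logder},
$(q\circ\hL_k)'=(\mathcal M_{-1}q+\mathcal Rq)\circ\hL_k$. Also
$(A+\mathcal M_{-1})\mathcal Z_Ap=p$. Therefore
\begin{equation}\label{chain}
x=q\circ\hL_k\text{ with }q=\mathcal Z_Ap\quad\text{satisfies}\quad
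x'+Ax=(p+\mathcal Rq)\circ\hL_k .
\end{equation}

\section{Asymptotic estimates}\label{estimates}

\begin{lemma}\label{lyap}
Let $\nu>0$, with $\nu\le\lambda_1$ if $m_*=-1$. Suppose that a $\K^n$-valued
$C^1$ function $v$ satisfies
\[
|v'+Av|\le o(1)|v|+r,\quad\text{where }\ord r\ge\nu.
\]
Then $\ord v\ge\nu$.
\end{lemma}

\begin{proof}
Fix $\gamma<\nu$ and put $w=\psi^\gamma v$. We must show that $w$ is bounded. By
\eqref{logder}, the limit $c$ of $\gamma\psi'/\psi$ is $\gamma$ if $m_*=-1$ and
$0$ otherwise. In both cases the eigenvalues of $B=A-cI$ have positive real
parts, and
\[
|w'+Bw|=|\psi^\gamma(v'+Av)+(\gamma\psi'/\psi-c)w|\le o(1)|w|+C.
\]
The quadratic form $V(x)=\int_0^\infty|e^{-sB}x|^2\,\dd s$ is positive definite,
and its derivative at $x$ in the direction $-Bx$ is $-|x|^2$. Hence, for some
$\kappa>0$ and all large $t$,
\[
\frac{\dd}{\dd t}V(w)\le-|w|^2+C|w|\,|w'+Bw|
\le-\tfrac12|w|^2+C\le-\kappa V(w)+C.
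\]
So $V(w)$, and with it $w$, is bounded.
\end{proof}

The next proposition compares $y$ with a truncated formal solution. It is the
only place where $G$ is estimated.

\begin{proposition}\label{compare}
Let $N\in\Z_+$, and let $y_1,\dots,y_N$ be $\K^n$-valued $C^1$ functions with
$\ord y_k\ge\mu_k$. Write $J_k=\JJ_k(y_1,\dots,y_{k-1})$, and suppose that the
defect
\[
D=\sum_{k=1}^N(y_k'+Ay_k-J_k-f_k)
\]
has order at least $\mu_{N+1}$. Then $u=\sum_{k=1}^Ny_k$ and $v=y-u$ satisfy
\begin{equation}\label{key}
|v'+Av|\le C(|u|+|v|)|v|+r,\quad\text{where }\ord r\ge\mu_{N+1}.
\end{equation}
If $m_*\ge0$ or $\mu_{N+1}\le\lambda_1$, then $\ord v\ge\mu_{N+1}$.
\end{proposition}

\begin{proof}
Choose $M\ge2$ with $M\mu_1\ge\mu_{N+1}$. By \eqref{sys},
\[
v'+Av=\big[G(y)-P_M(u)\big]+\Big[P_M(u)-\sum_{k=1}^NJ_k\Big]
+\Big[f-\sum_{k=1}^Nf_k\Big]-D.
\]
The last two terms have order at least $\mu_{N+1}$, by \eqref{rem} and the
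hypothesis on $D$.

For the second bracket, expand $P_M(u)$ by multilinearity. Each term
$\mathcal G_m(y_{j_1},\dots,y_{j_m})$ has order at least its weight
$\mu_{j_1}+\dots+\mu_{j_m}$, which belongs to $\Ss$. By the choice of $M$ and
the observation after \eqref{Jdef}, the terms of weight at most $\mu_N$ add up
to $\sum_{k=1}^NJ_k$. The other terms have weight at least $\mu_{N+1}$. So this
bracket also has order at least $\mu_{N+1}$.

For the first bracket, note that $u$ and $v$ tend to zero and that $P_M$ has no
linear part. By \eqref{taylor},
\[
|G(y)-P_M(u)|\le C|u+v|^M+|P_M(u+v)-P_M(u)|\le C|u|^M+C(|u|+|v|)|v|.
\]
Since $\ord|u|^M\ge M\mu_1\ge\mu_{N+1}$, this proves \eqref{key}. The last
assertion follows from Lemma \ref{lyap}, because $|u|+|v|=o(1)$.
\end{proof}

\section{Case of exponential decay}\label{expsec}

\begin{assumption}\label{asE}
$m_*=-1$, $\Re\sigma(A)\subset\Ss$, and $f_k\in\FE(-\mu_k,\K^n)$ for all
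$k\in\N$.
\end{assumption}

\begin{theorem}\label{thmE}
Under Assumption \ref{asE}, the solution has an expansion
$y\sim\sum_{k=1}^\infty y_k$, where $y_k\in\FE(-\mu_k,\K^n)$ and
\begin{equation}\label{recE}
y_k'+Ay_k=\JJ_k(y_1,\dots,y_{k-1})+f_k\quad\text{on }\R.
\end{equation}
\end{theorem}

\begin{proof}
We choose solutions $y_k\in\FE(-\mu_k,\K^n)$ of \eqref{recE} successively, so
that $v_N=y-\sum_{k=1}^Ny_k$ has order at least $\mu_{N+1}$. For $N=0$ this
bound is given by Proposition \ref{compare}, since $\mu_1\le\lambda_1$.

Let $N\ge1$, and suppose that $y_1,\dots,y_{N-1}$ have been chosen. By \ref{P2}
and Lemma \ref{linE}(i), equation \eqref{recE} with $k=N$ has a solution
$x\in\FE(-\mu_N,\K^n)$. Then $v=v_{N-1}-x$ has order at least $\mu_N$. The
functions $y_1,\dots,y_{N-1},x$ have defect zero, so \eqref{key} gives
\[
\ord(v'+Av)\ge\min\{\mu_1+\mu_N,\mu_{N+1}\}=\mu_{N+1}.
\]
The equality holds because $\mu_1+\mu_N\in\Ss$. The interval
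$(\mu_N,\mu_{N+1})$ does not meet $\Re\sigma(A)$. Hence Lemma \ref{linE}(ii)
provides $h\in\FE(-\mu_N,\K^n)$ with $h'+Ah=0$ and $\ord(v-h)\ge\mu_{N+1}$.
Take $y_N=x+h$.
\end{proof}

\section{Case of power, logarithmic or iterated logarithmic decay}\label{slowsec}

\begin{assumption}\label{asL}
The integers $n_k$ satisfy $0\le m_*\le n_1\le n_2\le\cdots$, and
$f_k=p_k\circ\hL_{n_k}$ with $p_k\in\PP_{m_*}(n_k,-\mu_k,\K^n)$ for all
$k\in\N$. If $m_*=0$, then $\mu_k+1\in\Ss$ for all $k\in\N$.
\end{assumption}

\begin{theorem}\label{thmL}
Under Assumption \ref{asL}, define recursively
\begin{equation}\label{recL}
q_k=\mathcal Z_A\big(\JJ_k(q_1,\dots,q_{k-1})+p_k-\chi_k\big),
\end{equation}
where
\[
\chi_k=\begin{cases}
\mathcal Rq_\ell&\text{if $m_*=0$ and $\mu_\ell+1=\mu_k$ for some $\ell<k$,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $q_k\in\PP_{m_*}(n_k,-\mu_k,\K^n)$ for all $k\in\N$, and
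$y\sim\sum_{k=1}^\infty q_k\circ\hL_{n_k}$.
\end{theorem}

\begin{proof}
By \ref{P1}, \ref{P2} and \eqref{maps}, the recursion produces $q_k$ in the
stated class. Put $y_k=q_k\circ\hL_{n_k}$, so that $\ord y_k\ge\mu_k$ by
\ref{P3}. Fix $N\in\N$. By \eqref{chain} and \eqref{recL}, the defect of
$y_1,\dots,y_N$ is
\[
D=\sum_{k=1}^N(\mathcal Rq_k-\chi_k)\circ\hL_{n_N}.
\]

If $m_*=0$, the $\chi_k$ cancel exactly those $\mathcal Rq_\ell$ for which
$\mu_\ell+1\le\mu_N$. By \eqref{maps}, each remaining term has order at least
$\mu_\ell+1$. This number lies in $\Ss$ and exceeds $\mu_N$, so
$\ord D\ge\mu_{N+1}$.

If $m_*\ge1$, then $\chi_k=0$ and $q_k\in\PP_0(n_k,0,\K^n)$. By \eqref{maps},
$D=\bigo(t^{-1/2})$, so $\ord D=\infty$.

In both cases Proposition \ref{compare} gives
$\ord\big(y-\sum_{k=1}^Ny_k\big)\ge\mu_{N+1}$.
\end{proof}

\section{Sinusoidal form of the results for real systems}\label{realsec}

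With $\K=\R$, Theorems \ref{thmE} and \ref{thmL} already give real-valued terms.
It remains to write them without complex exponents.

\begin{definition}
Let $\mathcal T$ be the set of finite sums of functions $t^j\cos(\omega t)\xi$
and $t^j\sin(\omega t)\xi$, with $j\in\Z_+$, $\omega\in\R$ and $\xi\in\R^n$. For
$k\ge m_*\ge0$, let $\mathcal T_k$ be the set of finite sums of functions
\[
\prod_{j=m_*+1}^kL_j(t)^{a_j}\ \prod_{j=0}^k\sigma_j\big(\omega_jL_j(t)\big)\,\xi,
\]
with $a_j,\omega_j\in\R$, $\sigma_j\in\{\cos,\sin\}$ and $\xi\in\R^n$.
\end{definition}

\begin{theorem}
Let $\K=\R$.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $m_*$ and $\Ss$ be as in Assumption \ref{asE}. If
$f_k\in e^{-\mu_kt}\mathcal T$ for all $k$, then $y\sim\sum_{k=1}^\infty y_k$
with $y_k\in e^{-\mu_kt}\mathcal T$.
\item Let $m_*$, $\Ss$ and $(n_k)$ be as in Assumption \ref{asL}. If
$f_k\in\psi^{-\mu_k}\mathcal T_{n_k}$ for all $k$, then
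$y\sim\sum_{k=1}^\infty y_k$ with $y_k\in\psi^{-\mu_k}\mathcal T_{n_k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Euler's formula gives $e^{-\mu t}\mathcal T=\FE(-\mu,\R^n)$, so Theorem
\ref{thmE} applies.

(ii) We have $e^{i\omega L_j}=L_{j-1}^{i\omega}$ for $0\le j\le k$. By Euler's
formula, $\psi^{-\mu}\mathcal T_k$ therefore consists exactly of the functions
$p\circ\hL_k$ for which $p\in\PP_{m_*}(k,-\mu,\R^n)$ and all exponents of $z_k$
in $p$ are real. Choose the $p_k$ in this form and apply Theorem \ref{thmL}.

Fix $k$. The exponents of $z_{n_k}$ in $p_1,\dots,p_k$ are real, being zero in
$p_j$ when $n_j<n_k$. Sums, products, $\mathcal R$ and $\mathcal Z_A$ preserve
this property. By \eqref{recL}, it passes to $q_1,\dots,q_k$. Hence
$q_k\circ\hL_{n_k}\in\psi^{-\mu_k}\mathcal T_{n_k}$.
\end{proof}

\end{document}
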